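\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of observability from a measurable set]{A short proof of observability from a measurable set for Gevrey functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kukavica--Li observability inequality from a measurable set for Gevrey functions with a doubling property. It uses neither interpolation nor any regularity of the boundary. The explicit bounds on the constant are recovered by factoring a Taylor polynomial.
\end{abstract}

\maketitle

\section{Introduction}
In this note, we give a short proof of the observability inequality
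\begin{equation}\label{obs}
\|f\|_{L^\infty(\Omega)}\leq C\|f\|_{L^\infty(E)}
\end{equation}
of Kukavica and Li \cite[Theorem~2.1]{KL}. Here $\Omega\subset\mathbb R^d$ is a bounded domain, $E\subset\Omega$ is a set of positive measure, and $f$ is a Gevrey function with a doubling property. The constant depends on $E$ only through its measure, and on $f$ only through the Gevrey and doubling parameters. The domain is of class $C^1$ in \cite{KL}, while here it is arbitrary.

For analytic functions, propagation of smallness from measurable sets was studied by Vessella \cite{V} and by Apraiz and Escauriaza \cite{AE}, and it was applied to the heat equation in \cite{AEWZ}. Logunov and Malinnikova \cite{LoM} treated solutions of elliptic equations with Lipschitz coefficients. For Remez-type inequalities in quasianalytic classes, see \cite{NSV,R}, and for versions with a Taylor remainder, valid for smooth functions, see \cite{Y} and \cite[Lemma~A.2]{Ma}.

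The proof in \cite{KL} starts from a lower bound for $f$ on small balls. It then selects a ball in which $E$ is dense, a segment in that ball, and separated nodes on that segment, using boundary charts to keep the segment inside $\Omega$. Next, $f$ is interpolated at the nodes, and the radius and the degree are optimized, separately in the analytic and the non-analytic cases. Bhowmik and Pradhan \cite{BP} extended the theorem to ultradifferentiable classes, starting from the same interpolation estimate.

We keep only the lower bound on small balls, which we reprove. It passes to limits and forbids zeros of infinite order. A function without such zeros is nonzero almost everywhere, and so \eqref{obs} follows from the Arzel\`a--Ascoli theorem. Both ingredients are standard. Compactness--uniqueness arguments are common in control theory (see~\cite{BLR}), and the description of zeros of finite order is the usual one from the study of nodal sets (see~\cite{Mi,L}).

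Compactness gives no value for $C$, while the application to eigenfunctions in \cite{KL} requires one. We therefore also give a direct argument, independent of the first, which yields the explicit bounds of \cite{KL}. Instead of searching for a good part of $E$, we show that the set where $f$ is small occupies a small fraction of every small cube in $\Omega$. This argument also needs no nodes, no interpolation, and no division into cases. It shares with \cite{KL} the use of polar coordinates about a point where $|f|$ is large, which goes back at least to Brudnyi and Ganzburg \cite{BG}. Estimating a sublevel set by a negative power of a polynomial, or by the factors of a product, is also a known device (see~\cite{RS} and \cite[Section~3.1]{G}).

Section~\ref{sec2} contains the statements, and Section~\ref{sec3} the proofs, which rely on none of the works cited above.

\section{Main results}\label{sec2}
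Fix a bounded, connected, open set $\Omega\subset\mathbb R^d$. We consider real- or complex-valued functions $f\in C^\infty(\Omega)$ obeying the Gevrey bounds
\begin{equation}\label{gev}
\|\partial^\alpha f\|_{L^\infty(\Omega)}\leq \frac{M|\alpha|!^\sigma}{\delta^{|\alpha|}}\|f\|_{L^\infty(\Omega)},
\qquad \alpha\in\mathbb N_0^d,
\end{equation}
and the doubling condition
\begin{equation}\label{dbl}
\|f\|_{L^\infty(B_{2r}(x)\cap\Omega)}\leq\kappa\|f\|_{L^\infty(B_r(x)\cap\Omega)},
\qquad r\in(0,r_0],\quad x\in\Omega,
\end{equation}
where $\sigma\geq1$ and $M,\delta,\kappa,r_0>0$. These conditions persist when $M$ and $\kappa$ are increased or $r_0$ is decreased, so we always take $M\geq1$, $\kappa\geq2$, and $r_0\leq1/2$.

The main result is \cite[Theorem~2.1]{KL}, with the assumption on $\partial\Omega$ removed.

\begin{Theorem}\label{T1}
If $f$ satisfies \eqref{gev} and \eqref{dbl}, and $E\subset\Omega$ is measurable with $|E|>0$, then \eqref{obs} holds with a constant $C=C(M,\delta,\kappa,r_0,\sigma,|\Omega|/|E|,\Omega)$.
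\end{Theorem}

For the domains considered in \cite{KL}, and more generally for Lipschitz domains, the constant can be made explicit.

\begin{Theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $\Omega$ be a Lipschitz domain. Then
\begin{equation}\label{expl}
\|f\|_{L^\infty(\Omega)}\leq M\gamma^{(\sigma-1)\gamma}\left(\frac{2|\Omega|}{|E|}\right)^{\gamma}\|f\|_{L^\infty(E)},
\qquad \gamma=C\log\kappa,
\end{equation}
where $C\geq2$ depends only on $\delta$, $r_0$, and $\Omega$.
\end{Theorem}

Since $2^\gamma\leq\kappa^C$ and $\gamma^{(\sigma-1)\gamma}=\kappa^{(\sigma-1)C\log C}(\log\kappa)^{C(\sigma-1)\log\kappa}$, the inequality \eqref{expl} contains both the bound \cite[(2.4)]{KL} for $\sigma=1$ and the bound \cite[(2.5)]{KL} for $\sigma>1$.

The direct argument also covers \cite[Theorem~2.3]{KL}, again without boundary regularity. There, \eqref{dbl} is replaced by
\begin{equation}\label{ucp}
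\|f\|_{L^\infty(\Omega)}\leq \exp\left(\frac{a}{r^b}\right)\|f\|_{L^\infty(B_r(x)\cap\Omega)},
\qquad r\in(0,r_0],\quad x\in\Omega,
\end{equation}
with $a,b>0$.

\begin{Theorem}\label{T3}
If $f$ satisfies \eqref{gev} and \eqref{ucp} with $1\leq\sigma<1+1/b$, and $E\subset\Omega$ is measurable with $|E|>0$, then \eqref{obs} holds with a constant $C=C(M,\delta,a,b,r_0,\sigma,|\Omega|/|E|,\Omega)$.
\end{Theorem}

Dependence on $d$ is regarded as part of the dependence on $\Omega$.

\section{Proof of the main results}\label{sec3}
We begin with the usual iteration of the doubling condition, which is also the first step in \cite{KL}.

\begin{Lemma}\label{L1}
There is a positive integer $m\leq C(r_0,\Omega)\log\kappa$ such that every continuous $f$ satisfying \eqref{dbl} obeys
\begin{equation}\label{low}
\|f\|_{L^\infty(B_r(x)\cap\Omega)}\geq r^m\|f\|_{L^\infty(\Omega)},
\qquad r\in(0,r_0],\quad x\in\Omega.
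\end{equation}
\end{Lemma}

\begin{proof}
Cover $\Omega$ by $J=J(r_0,\Omega)$ balls of radius $r_0/2$ with centers in $\Omega$. By connectedness, we can go from $x$ to any $y\in\Omega$ through these centers in at most $J+1$ steps of length at most $r_0$. For each step $x'\to x''$ we have $B_{r_0}(x'')\subset B_{2r_0}(x')$, so \eqref{dbl} gives
\[
|f(y)|\leq\kappa^{J+1}\|f\|_{L^\infty(B_{r_0}(x)\cap\Omega)}.
\]
To pass from the radius $r$ to $r_0$ takes $\lceil\log_2(r_0/r)\rceil\leq\log_2(1/r)$ further doublings. As $\log_2(1/r)\geq1$, the total factor is at most $\kappa^{(J+2)\log_2(1/r)}=r^{-(J+2)\log_2\kappa}$. Take $m=\lceil(J+2)\log_2\kappa\rceil$.
\end{proof}

Either of \eqref{low} and \eqref{ucp}, applied to a ball with closure in $\Omega$, shows that $f$ is bounded. Hence we may normalize any $f\not\equiv0$ so that $\|f\|_{L^\infty(\Omega)}=1$.

\begin{proof}[Proof of Theorem~\ref{T1}]
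Suppose that the theorem fails. Then there are functions $f_j$ satisfying \eqref{gev} and \eqref{dbl} with the same parameters, and sets $E_j\subset\Omega$ of the same measure $\mu>0$, such that
\[
\|f_j\|_{L^\infty(\Omega)}=1\qquad\text{and}\qquad |f_j|\leq 1/j\quad\text{on }E_j.
\]
(Here we have removed a null set from each $E_j$.) By \eqref{gev} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence converging locally uniformly, with all derivatives, to some $f\in C^\infty(\Omega)$. The limit vanishes on $\bigcap_k\bigcup_{j\geq k}E_j$, which has measure at least $\mu$.

On the other hand, \eqref{low} gives in the limit $\|f\|_{L^\infty(B_r(x))}\geq r^m$ for every $x\in\Omega$ and all small $r$. By Taylor's theorem, at each point some derivative of $f$ of order at most $m$ is nonzero. Considering a nonzero derivative of the lowest order, we see that each zero of $f$ lies in one of the sets
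\[
\{x\in\Omega:\ \partial^\alpha f(x)=0,\ \partial_i\partial^\alpha f(x)\neq0\},
\qquad |\alpha|<m,\quad 1\leq i\leq d.
\]
Such a set meets every line parallel to the $x_i$-axis in isolated points only, so it is null by Fubini's theorem. Thus $f\neq0$ almost everywhere, a contradiction.
\end{proof}

This completes the proof of the main theorem. The other two theorems follow from a bound on a sublevel set. Write
\[
\beta(s)=\bigl|\{x\in\Omega:\dist(x,\partial\Omega)\leq s\}\bigr|.
\]
Since $\Omega$ is open and bounded, $\beta(s)\to0$ as $s\to0$. If $\Omega$ is Lipschitz, then $\beta(s)\leq C(\Omega)s$, because $\partial\Omega$ can be covered by $O(s^{1-d})$ balls of radius $s$ for $s\leq 1$.

\begin{Lemma}\label{L2}
Let $f$ satisfy \eqref{gev} and $\|f\|_{L^\infty(\Omega)}=1$. Let $r,L>0$ be such that $\|f\|_{L^\infty(B_r(x))}\geq L$ whenever $B_r(x)\subset\Omega$. For $n\in\mathbb N$, set
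\[
\epsilon=M\left(\frac{2d\,n^{\sigma-1}r}{\delta}\right)^n,
\qquad
\eta=\left(\frac{2\epsilon}{L}\right)^{1/(2n)}.
\]
Then the set $S=\{x\in\Omega:|f(x)|\leq\epsilon\}$ satisfies
\begin{equation}\label{sub}
|S|\leq 3d\eta|\Omega|+\beta(2\sqrt d\,r).
\end{equation}
In particular, $\|f\|_{L^\infty(E)}\geq\epsilon$ whenever $|E|$ exceeds the right side of \eqref{sub}.
\end{Lemma}

\begin{proof}
Tile $\mathbb R^d$ by closed cubes of side $2r$. Those not contained in $\Omega$ meet it in a set of total measure at most $\beta(2\sqrt d\,r)$. It therefore suffices to show that $|S\cap Q|\leq3d\eta|Q|$ for each cube $Q\subset\Omega$.

Choose $w\in Q$ with $|f(w)|\geq L$. For $y\in Q$, let $g(t)=f(w+t(y-w))$, $t\in[0,1]$. By \eqref{gev} and $n!\leq n^n$, we have $|g^{(n)}|/n!\leq\epsilon$. Thus $g$ is within $\epsilon$ of its Taylor polynomial of degree $n-1$ at $0$, which we factor as
\[
f(w)\prod_{j=1}^n(1-a_jt),\qquad a_j\in\mathbb C,
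\]
allowing $a_j=0$. On the set $T=\{t\in[0,1]:|g(t)|\leq\epsilon\}$ we then have $\prod_j|1-a_jt|\leq2\epsilon/L=\eta^{2n}$, and the arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
\frac1\eta\leq\frac1n\sum_{j=1}^n|1-a_jt|^{-1/2},\qquad t\in T.
\end{equation}
Now $\int_0^1|1-at|^{-1/2}\,dt\leq3$ for every $a\in\mathbb C$. Indeed, replacing $a$ by $|a|$ can only increase the integral, which is at most $2$ for $0\leq a\leq1$ and equals $2(1+\sqrt{a-1})/a\leq3$ for $a>1$. Integrating \eqref{amgm} over $T$, we obtain $|T|\leq3\eta$.

Apply this with $y=w+\ell(\omega)\omega$, where $\omega\in\mathbb S^{d-1}$ and $\ell(\omega)=\max\{s\geq0:w+s\omega\in Q\}$. In polar coordinates about $w$,
\[
|S\cap Q|=\int_{\mathbb S^{d-1}}\ell(\omega)^d\int_0^1\mathbf 1_S\bigl(w+t\ell(\omega)\omega\bigr)\,t^{d-1}\,dt\,d\omega
\leq3\eta\int_{\mathbb S^{d-1}}\ell(\omega)^d\,d\omega=3d\eta|Q|.\qedhere
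\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Normalize $f$, put $\theta=|E|/|\Omega|$, and let $m$ be as in Lemma~\ref{L1}. We apply Lemma~\ref{L2} with
\[
n=2m,\qquad r=c\,\theta^4n^{-2(\sigma-1)}M^{-1/m},\qquad L=r^m,
\]
where $c\in(0,r_0]$. Then $r\leq c\theta$ and $\eta^4=2^{1/m}(2d/\delta)^2c\,\theta^4$. If $c$ is small, depending only on $\delta$, $r_0$, and $\Omega$, each term on the right side of \eqref{sub} is at most $\theta|\Omega|/3=|E|/3$. Hence
\[
\|f\|_{L^\infty(E)}\geq\epsilon=\frac1M\left(\frac{2dc\,\theta^4}{\delta\,n^{\sigma-1}}\right)^n.
\]
Since $n\leq C(r_0,\Omega)\log\kappa$, this implies \eqref{expl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Normalize $f$, and apply Lemma~\ref{L2} with $r\in(0,r_0]$, $L=\exp(-a/r^b)$, and $n=\lceil r^{-b}\rceil\leq2r^{-b}$. Then
\[
\eta^2\leq 2Me^a\,\frac{2d\,n^{\sigma-1}r}{\delta}\leq\frac{2^{\sigma+1}dMe^a}{\delta}\,r^{1-b(\sigma-1)}.
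\]
Since $b(\sigma-1)<1$, the right side of \eqref{sub} tends to $0$ as $r\to0$. Fix $r$ so that it is less than $|E|$. This choice depends only on the parameters listed in the theorem, and \eqref{obs} holds with $C=1/\epsilon$.
\end{proof}

\end{document}
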